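\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\End}{End}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\KK}{\mathbb K}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ms}{\mathfrak s}
\newcommand{\mt}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\bu}{\mathbf u}
\newcommand{\dd}{\mathsf d}

\begin{document}

\title[Seminormal bases over commutative rings]{Seminormal bases of cyclotomic
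Hecke-Clifford algebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct seminormal bases for cyclotomic Hecke-Clifford and Sergeev
superalgebras over any commutative ring. The formulae contain no square roots, and
they require a condition on a single multipartition instead of semisimplicity. Over
a field of characteristic different from $2$, we determine exactly which blocks have
a basis of Jucys-Murphy eigenvectors after extension of scalars. For arbitrary
parameters, we show that every block is the tensor product of an explicit Clifford
algebra and a split superalgebra. This determines the endomorphism superalgebra of
every simple module.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Sym_n$ be the symmetric group. Its projective representations, first studied by
Schur, are governed by the Sergeev algebra \cite{Se}, whose $q$-analogue is
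Olshanski's Hecke-Clifford algebra. The affine versions of these algebras are due to
Nazarov \cite{Na} and Jones and Nazarov \cite{JN}. Their cyclotomic quotients are due
to Brundan and Kleshchev \cite{BK}.

Over an algebraically closed field of characteristic different from $2$, the
semisimple theory is now well understood, provided that $q^4\neq1$ in the
non-degenerate case. Shi and Wan \cite{SW} proved semisimplicity and built the simple
modules under a \emph{separate condition} $P^{(\bullet)}_n(q^2,\underline Q)\neq0$.
Under this condition, Li and Shi \cite[Theorems 1.1--1.3]{LS1} found explicit bases
of the simple modules, a complete set of primitive idempotents, and seminormal bases
of the blocks. For level one, see also \cite{KMS,JKLMZ}. After partial results in
\cite{Sh,CW}, the separate condition was shown in \cite{LS2} to be equivalent to
semisimplicity.

These constructions have two limitations. First, they use the eigenvalues of the
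polynomial generators, square roots of the squares of intertwining elements, and
$\sqrt{-1}$. So they do not describe the algebra over the field generated by its
parameters, or over a ring. Second, the separate condition concerns the whole algebra,
although a seminormal basis belongs to one block. The aim of this paper is to remove
both limitations.

We need some notation; details are in Section \ref{sec:pre}. Let $R$ be a commutative
ring and $\epsilon\in R$. We work with one cyclotomic superalgebra $H_n$ over $R$,
with generators $T_i,x_k,C_k$. It is the cyclotomic Hecke-Clifford algebra if
$\epsilon=q-q^{-1}$ is a unit, and the cyclotomic Sergeev algebra if $\epsilon=0$.
The value $q^2=-1$ is allowed. A \emph{shape} is a tuple of $m$ ordinary and at most
two strict partitions, as in \cite{LS1}. The parameters of $H_n$ attach a
\emph{value} $\rho_b\in R$ to each box $b$.

Call a shape $\la$ \emph{separated} if $\rho_b-\rho_\gamma\in R^\times$ whenever
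$b\in\la$, the box $\gamma$ lies in $\la$ or is addable to $\la$, and $\gamma$ is
incomparable with $b$ or is covered by $b$. Call it \emph{strongly separated} if,
in addition, $\dd(\rho_b)\in R^\times$ for all $b\in\la$ outside the main diagonals
of the strict components. Here
\[
\dd(u):=u(4+\epsilon^2u).
\]
To $\la$ we attach a Clifford algebra $A_\la$ over $R$, with one tensor factor for each
box. Our first main result is the following.

\begin{thm}\label{main1}
Let $R$ be any commutative ring and let $\la$ be a separated shape of size $n$. Then
the element $F_\la$ of \eqref{eq:Ft} is a central idempotent of $H_n$. The elements
$f_{\ms,\mt}(a)$ of \eqref{eq:fst}, for $\ms,\mt\in\Std(\la)$ and $a\in A_\la$, satisfy
\[
f_{\ms,\mt}(a)\,f_{\ms',\mt'}(a')=\delta_{\mt,\ms'}\,f_{\ms,\mt'}(aa'),
\]
and they give an isomorphism of superalgebras
\[
M_{\Std(\la)}(A_\la)\xrightarrow{\ \sim\ }B_\la:=H_nF_\la .
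\]
The generators of $H_n$ act on these elements by \eqref{eq:actA} and \eqref{eq:actT}.
\end{thm}

This gives the modules and the idempotents of $B_\la$ as well, and the results of
\cite{LS1} are obtained by splitting $A_\la$ (Corollary \ref{cor:mod} and Remark
\ref{rem:LS}). For the usual parameters, most of $A_\la$ is a matrix superalgebra. What
remains is read off from the Frobenius coordinates of $\la$ (Proposition
\ref{prop:frob}). For example, over $\mathbb Q(q)$ the block of the Hecke-Clifford
algebra labelled by a strict partition $\la$ is a matrix superalgebra over the
Clifford algebra of the diagonal form with entries $(q^{4\la_i}-1)/(q^4-1)$.

The seminormal bases of \cite{LS1} consist of eigenvectors of the $x_k$. Our second
main result says that Theorem \ref{main1} reaches every block with such a basis.

\begin{thm}\label{main2}
Let $R=K$ be a field of characteristic different from $2$, with arbitrary parameters.
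\begin{enumerate}
\item Let $B$ be a block of $H_n$. Then $B\otimes_K\overline K$ has a basis of common
eigenvectors for left multiplication by $x_1,\dots,x_n$ if and only if $B=B_\la$ for a
strongly separated shape $\la$.
\item $H_n$ is semisimple if and only if all shapes of size $n$ are strongly separated.
\end{enumerate}
\end{thm}

For $q^2\neq-1$, part (2) is a form of the criterion of \cite{LS2}. It comes out of
the proof of (1), which does not use quiver Hecke superalgebras.

Theorem \ref{main1} writes $B_\la$ as a Clifford algebra tensored with a matrix
algebra. Our third main result extends this to all blocks, with no separation
hypothesis. Let $\cC\langle d_1,\dots,d_k\rangle$ be the Clifford algebra on
anticommuting odd generators with squares $d_1,\dots,d_k$. For $u$ in a field $K$, put
\[
\cC(u):=\begin{cases}\cC\langle1,-\dd(u)\rangle,&\dd(u)\neq0,\\
\cC\langle1\rangle,&\dd(u)=0,\end{cases}
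\qquad \cC(u_1,\dots,u_n):=\cC(u_1)\otimes\dots\otimes\cC(u_n).
\]

\begin{thm}\label{main3}
Let $R=K$ be a field of characteristic different from $2$, with arbitrary parameters,
and let $B$ be any block of $H_n$. Let $\bu\in K^n$ be a joint eigenvalue on $B$ of the
elements $y_k=x_k^2(1+\epsilon x_k)^{-1}$. Then
\[
B\cong\cC(\bu)\otimes B^\circ,
\]
where every simple quotient of the superalgebra $B^\circ$ is a matrix superalgebra
$M_{a|b}(K)$. The endomorphism superalgebra of every simple $B$-module is isomorphic
to that of a simple $\cC(\bu)$-module. If $B$ is simple, then
$B\cong\cC(\bu)\otimes M_{a|b}(K)$ for some $a,b$.
\end{thm}

Thus the Brauer-Wall class of a simple module depends only on its block, and it is
given by an explicit quadratic form. Theorem \ref{main3} determines the structure of
the simple blocks not covered by Theorem \ref{main1}, but we have no closed formula
for their matrix units. By Theorem \ref{main2}, these cannot be eigenvectors of the
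$x_k$.

We record the origin of the ideas used. Matrix units are built from intertwining
elements in \cite{Ma} and \cite{LS1}, and our idempotents are of Murphy type, as in
\cite{KMS,JKLMZ}. The change here is to diagonalize only the $y_k$, and to keep the
$x_k$ and $C_k$ as coefficients. Simple modules on which the $x_k$ are diagonalizable
are studied in \cite{Wan,CW}. The finite Hecke-Clifford algebra over a commutative ring
is studied by cellular methods in \cite{Mo}. The Schur indices of the spin characters
of $\Sym_n$ in characteristic $0$ were found by Turull \cite{Tu}. Clifford algebras
like those of Proposition \ref{prop:frob} are familiar from $\mathfrak q(n)$, see
\cite{Se,HKS}. Over an algebraically closed field, a Clifford factor is split off from
each block in \cite{KKT}. Our proof of Theorem \ref{main3} adapts to an arbitrary field
the arguments on Kato modules in \cite{GV} and \cite[\S\S4--5]{BK}.

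The paper is organized as follows. Section \ref{sec:pre} sets up the algebras and the
combinatorics over a ring. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved
in Sections \ref{sec:semi}, \ref{sec:conv} and \ref{sec:all} respectively. Subsection
\ref{sec:sub} gives a counterexample to the conjecture in \cite[\S4.5]{LS1} for three
of the subalgebras considered there.

\section{Preliminary}\label{sec:pre}

\subsection{Superalgebras}
Modules and ideals are $\mathbb Z_2$-graded, and idempotents are even. Tensor products
and module homomorphisms obey the sign rule, and $\End$ includes odd maps. A
\emph{block} is the ideal generated by a primitive even central idempotent. We write
$M_{a|b}(R)=\End_R(R^{a|b})$. For a finite set $I$, we write $M_I(A)$ for the
$I\times I$ matrices over $A$, with even matrix units.

Over a field $K$ of characteristic different from $2$ we use the following standard
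facts on finite dimensional superalgebras \cite{Wal}, \cite[Chapters IV--V]{La}. The
Clifford algebra of a non-degenerate form is central simple. Let $C$ be central simple.
Up to parity shift it has one simple module $U$. Its class in the Brauer-Wall group is
determined by $\End_C(U)$, and the class is trivial exactly when $C\cong M_{a|b}(K)$.
If $S$ is simple, then so is $C\otimes S$. If $C$ is a unital subsuperalgebra of $B$,
then $B=C\otimes B^\circ$, where $B^\circ$ is the supercentralizer of $C$.

\subsection{The affine algebra}
Fix a commutative ring $R$ and $\epsilon\in R$. Put $X=1+\epsilon x$ and
$P=R[x,X^{-1}]$. The ring $P$ has an involution with $\bar x=-xX^{-1}$ and
$\bar X=X^{-1}$. With $y=x^2X^{-1}$, we have
\begin{equation}\label{eq:xy}
x+\bar x=\epsilon y,\qquad x\bar x=-y,\qquad (x-\bar x)^2=\dd(y),\qquad
X+X^{-1}=2+\epsilon^2y .
\end{equation}
Moreover $P=R[x,y]/(x^2-\epsilon yx-y)$, so $P$ is free over $R[y]$ with basis $1,x$.

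Let $\cA_1=P\oplus PC$, where $C$ is odd, $C^2=1$ and $Cp=\bar pC$. Let
$\cA_n=\cA_1^{\otimes n}$, and write $x_k,X_k,y_k,C_k$ for the elements of the $k$th
factor. The $y_k$ are central in $\cA_n$. The group $\Sym_n$ acts on $\cA_n$ by
permuting indices.

The affine algebra $\cH_n$ is generated by $\cA_n$ and even elements
$T_1,\dots,T_{n-1}$. The $T_i$ satisfy the braid relations, $T_i$ commutes with $x_k$
and $C_k$ for $k\neq i,i+1$, and
\begin{gather}
T_i^2=\epsilon T_i+1,\qquad T_iC_i=C_{i+1}T_i,\qquad
T_iC_{i+1}=C_iT_i-\epsilon(C_i-C_{i+1}),\notag\\
T_ix_i=x_{i+1}T_i-X_{i+1}-C_iC_{i+1}X_i,\label{eq:Tx1}\\
T_ix_{i+1}=x_iT_i+(1-C_iC_{i+1})X_{i+1}.\label{eq:Tx2}
\end{gather}
For $\epsilon=0$ this is the affine Sergeev algebra. If $\epsilon\in R^\times$,
multiplying \eqref{eq:Tx1} and \eqref{eq:Tx2} by $\epsilon$ gives the relations of the
affine Hecke-Clifford algebra in the generators $X_k^{\pm1}$; compare
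\cite[\S2.2]{CW} for the signs.

\begin{lem}\label{lem:PBW}
$\cH_n$ is free as a left and as a right $\cA_n$-module, with basis
$\{T_w\}_{w\in\Sym_n}$.
\end{lem}

\begin{proof}
The relations give $T_wa\in w(a)T_w+\sum_{w'<w}\cA_nT_{w'}$ for $a\in\cA_n$, where $<$
is the Bruhat order. So the $T_w$ span, and it is enough to treat the left module. For
$R=\mathbb Z[\epsilon]$, independence follows from the case of
$\overline{\mathbb Q(q)}$, which is \cite[Theorem 2.2]{BK}, because $\cA_n$ is
$R$-free. The general case follows by base change.
\end{proof}

\subsection{Intertwining elements}
Put
\begin{gather*}
\kappa(u,v)=(u-v)^2-2(u+v)-\epsilon^2uv,\\
\theta_i=x_{i+1}-\bar x_i+C_iC_{i+1}(x_i-x_{i+1}),\qquad
\Psi_i=T_i(y_i-y_{i+1})+\theta_i .
\end{gather*}
Note that $\kappa(u,u)=-\dd(u)$. For $\epsilon=0$, the element $\Psi_i$ is the
intertwiner of \cite{Na}.

\begin{lem}\label{lem:int}
The $\Psi_i$ satisfy the braid relations, and
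\begin{gather}
\Psi_ia=s_i(a)\Psi_i\quad(a\in\cA_n),\qquad \Psi_i^2=-\kappa(y_i,y_{i+1}),
\label{eq:Psi}\\
T_iy_i=y_{i+1}T_i-\theta_i,\qquad T_iy_{i+1}=y_iT_i+\theta_i,\label{eq:Ty}\\
\theta_i^2=\epsilon(y_{i+1}-y_i)\theta_i+2(y_i+y_{i+1})+\epsilon^2y_iy_{i+1}.
\label{eq:theta}
\end{gather}
Symmetric polynomials in $y_1,\dots,y_n$ are central in $\cH_n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:PBW} we may take $R=\overline{\mathbb Q(q)}$ and
$\epsilon=q-q^{-1}$. Consider the elements
\[
\Phi_i=T_i+\frac{\epsilon}{X_iX_{i+1}^{-1}-1}-\frac{\epsilon}{X_iX_{i+1}-1}C_iC_{i+1}
\]
of the localized algebra. By \cite[\S3]{JN} (see also \cite[\S2.3]{LS1}), they satisfy
the braid relations, $\Phi_ia=s_i(a)\Phi_i$, and
\[
\Phi_i^2=1-\epsilon^2\left(\frac{X_iX_{i+1}^{-1}}{(X_iX_{i+1}^{-1}-1)^2}
+\frac{X_iX_{i+1}}{(X_iX_{i+1}-1)^2}\right).
\]
By \eqref{eq:xy}, the right side equals $\kappa(y_i,y_{i+1})/(y_i-y_{i+1})^2$. The
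identity $(x_i-x_{i+1})(\bar x_i-x_{i+1})=X_{i+1}(y_{i+1}-y_i)$ gives
$\Phi_i=T_i+\theta_i/(y_i-y_{i+1})$. Hence $\Psi_i=\Phi_i(y_i-y_{i+1})$, and the braid
relations, \eqref{eq:Psi} and \eqref{eq:Ty} follow. By \eqref{eq:Ty}, $T_i$ commutes
with $y_i+y_{i+1}$ and with $y_iy_{i+1}$, which gives the last assertion.

Finally, write $\theta_i=\alpha+\beta C_iC_{i+1}$ with $\alpha=x_{i+1}-\bar x_i$ and
$\beta=\bar x_i-\bar x_{i+1}$. Then
$\theta_i^2=(\alpha+\bar\alpha)\theta_i-\alpha\bar\alpha-\beta\bar\beta$, where the bar
acts on both variables. By \eqref{eq:xy} this is \eqref{eq:theta}.
\end{proof}

So $\Psi_w$ is defined for $w\in\Sym_n$ by any reduced expression, and
\begin{equation}\label{eq:Psiw}
\Psi_{w^{-1}}\Psi_w=\prod_{j<k,\ w(j)>w(k)}\bigl(-\kappa(y_j,y_k)\bigr).
\end{equation}

\subsection{The cyclotomic algebra}
Fix $m\geq0$ and a type $\bullet\in\{\mathsf0,\mathsf s,\mathsf{ss}\}$. In type
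$\mathsf{ss}$ assume that $\epsilon\in R^\times$. The \emph{parameters} are $\epsilon$
and elements $a_l,a_l'\in R$ with $\kappa(a_l,a'_l)=0$, for $1\leq l\leq m$. Put
\[
f(x)=f_\bullet(x)\prod_{l=1}^m(x^2-\epsilon a_lx-a_l),\qquad
f_{\mathsf0}=1,\quad f_{\mathsf s}=x,\quad f_{\mathsf{ss}}=x(x+2\epsilon^{-1}).
\]
We assume that $r=\deg f\geq1$, and we define $H_n=\cH_n/(f(x_1))$. We write $H_{n,R}$
when the ring matters.

The indices $1,\dots,m$ are called \emph{ordinary}. There are also \emph{strict}
indices: none in type $\mathsf0$, the index $0_+$ in type $\mathsf s$, and $0_+,0_-$ in
type $\mathsf{ss}$. Put $(a_{0_+},a'_{0_+})=(0,2)$ and
$(a_{0_-},a'_{0_-})=(-4\epsilon^{-2},-4\epsilon^{-2}-2)$. For each index $l$, define
$\rho_l:\mathbb Z\to R$ by
\[
\rho_l(0)=a_l,\qquad\rho_l(1)=a_l',\qquad
\rho_l(c+1)+\rho_l(c-1)=(2+\epsilon^2)\rho_l(c)+2 .
\]
For strict $l$ we have $\rho_l(-1)=\rho_l(0)$. Since $\kappa$ is symmetric and monic in
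each variable, induction on $|c|$ gives
\begin{equation}\label{eq:factor}
\kappa(u,\rho_l(c))=(u-\rho_l(c+1))(u-\rho_l(c-1)).
\end{equation}

The parameters of \cite{LS1} are the following special cases, which we call
\emph{standard}. In both of them $2\in R^\times$.
\begin{itemize}
\item \emph{Non-degenerate case.} Here $q,\,q^4-1,\,Q_l\in R^\times$,
$\epsilon=q-q^{-1}$, $Q_{0_\pm}=\pm1$, and
\[
2+\epsilon^2\rho_l(c)=2\,\frac{Q_lq^{2c+1}+Q_l^{-1}q^{-2c-1}}{q+q^{-1}} .
\]
\item \emph{Degenerate case.} Here $q=1$, $\epsilon=0$, $Q_l\in R$, $Q_{0_+}=0$, and
$\rho_l(c)=(Q_l+c)(Q_l+c+1)$.
\end{itemize}
In these cases $f$ agrees with the cyclotomic polynomial of \cite{LS1} up to a unit of
$P$.

Let $\cR=\mathbb Z[\epsilon,a_l,a_l'\mid 1\leq l\leq m]/(\kappa(a_l,a'_l))$ be the
universal ring of parameters, with $\epsilon$ inverted in type $\mathsf{ss}$. Let $\KK$
be an algebraic closure of the rational function field $\mathbb Q(q,Q_1,\dots,Q_m)$.
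The standard parameters give a map $\cR\to\KK$, and this map is injective. Indeed, the
images of $\epsilon,a_1,\dots,a_m$ are algebraically independent, and over these $\cR$
is spanned by the squarefree monomials in the $a_l'$. These monomials stay independent
in $\KK$, because $Q_l\mapsto q^{-2}Q_l^{-1}$ moves $a'_l$ and fixes all the other
generators.

The next lemma is a version over $R$ of results in \cite[\S3]{BK}, and we follow the
method used there.

\begin{lem}\label{lem:basis}
\begin{enumerate}
\item $H_n$ has the $R$-basis
$\{x^\alpha C^\beta T_w\mid 0\leq\alpha_k<r,\ \beta_k\in\{0,1\},\ w\in\Sym_n\}$.
\item $H_n$ is a free left $H_{n-1}$-module of rank $2rn$.
\item If $R$ is a field and $n\geq2$, then, as $H_{n-1}$-bimodules,
\[
H_n=H_{n-1}T_{n-1}H_{n-1}\ \oplus\bigoplus_{0\leq e<r,\ \beta\in\{0,1\}}
H_{n-1}x_n^eC_n^\beta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P_k\subseteq H_n$ be generated by the $x_j,X_j^{-1}$ with $j\leq k$. Let
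$\mathcal F$ be the subalgebra spanned by the $C^\beta T_w$. Iterating \eqref{eq:Tx1}
gives, for $e\geq1$,
\begin{equation}\label{eq:Txe}
T_kx_k^e\in x_{k+1}^e(T_k-\epsilon)+\sum_{j<e}x_{k+1}^j(P_k+P_kC_kC_{k+1}).
\end{equation}
Put $M_k=\sum_{j<r}x_k^jP_{k-1}\mathcal F$. We have $x_1^r\in M_1$. Suppose
$x_k^r\in M_k$ and multiply on both sides by $T_k$. As $T_k-\epsilon=T_k^{-1}$,
\eqref{eq:Txe} gives $x_{k+1}^r\in M_{k+1}$. So each $M_k$ is stable under left
multiplication by $x_k$ and by $P_{k-1}$.

We show by induction that $P_k\mathcal F=M_k$. By the induction hypothesis, $M_k$ is
spanned by the elements $x^\alpha C^\beta T_w$ of (1) with $\alpha_j=0$ for $j>k$. So it
is a finitely generated $R$-module containing $1$, and $X_k$ is integral over $R$. Then
its conjugate $X_k^{-1}=C_kX_kC_k$ is integral too. Hence $X_k^{-1}\in R[x_k]$ and
$P_k\mathcal F=M_k$. Thus the given set spans $H_n$. It is independent over $\KK$ by
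\cite[Theorem 3.6]{BK}. So it is a basis over $\cR$, and therefore over $R$.

(2) By (1), the elements $x_n^eC_n^\beta T_{n-1}\cdots T_j$ with $e<r$ and
$1\leq j\leq n$ form a basis.

(3) We have $x_n^eC_n^\beta T_{n-1}=x_n^eT_{n-1}C_{n-1}^\beta$. So by \eqref{eq:Txe} the
sum of the listed bimodules contains the basis in (2). By (2) for $n-1$, the left
$H_{n-1}$-module $H_{n-1}T_{n-1}H_{n-1}$ is generated by $2r(n-1)$ elements. Comparing
dimensions shows that the sum is direct.
\end{proof}

\subsection{Combinatorics}
A \emph{box} is a triple $b=(i,j,l)$, where $l$ is an index, $i,j\geq1$, and $j\geq i$
if $l$ is strict. Its \emph{content} is $j-i$ and its \emph{value} is
$\rho_b=\rho_l(j-i)$. It is \emph{diagonal} if $l$ is strict and $i=j$. Order the boxes
by $(i,j,l)\leq(i',j',l)$ if $i\leq i'$ and $j\leq j'$. Boxes with different indices
are incomparable.

A \emph{shape} is a finite lower set $\la$ of boxes. Let $\Add(\la)$, $\Rem(\la)$ and
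$\mathcal D_\la$ be its sets of addable, removable and diagonal boxes. If $|\la|=n$,
then $\Std(\la)$ is the set of order-preserving bijections $\mt:\la\to\{1,\dots,n\}$.
Any two of them are linked, within $\Std(\la)$, by simple transpositions. Put
\[
\rho_\mt=(\rho_{\mt^{-1}(1)},\dots,\rho_{\mt^{-1}(n)}).
\]
Fix $\mt^\la\in\Std(\la)$, for instance the row tableau, and define $w_\mt\in\Sym_n$ by
$\mt=w_\mt\mt^\la$.

\subsection{Separated shapes}
It is convenient to restate the definition from the introduction.

\begin{defn}\label{def:sep}
A shape $\la$ is \emph{separated} if $\rho_b-\rho_\gamma\in R^\times$ for every shape
$\mu\subset\la$, every $b\in\Add(\mu)\cap\la$ and every
$\gamma\in\Add(\mu)\cup\Rem(\mu)$ other than $b$. It is \emph{strongly separated} if
also $\dd(\rho_b)\in R^\times$ for all $b\in\la\setminus\mathcal D_\la$.
\end{defn}

Each pair $(b,\gamma)$ here is of the kind described in the introduction. Conversely,
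given a pair of that kind, take for $\mu$ the set of boxes lying strictly below $b$ or
strictly below $\gamma$. Both properties pass to subshapes. Over $\KK$, two boxes have
equal values only if they have the same index and content, and $\dd(\rho_b)=0$ only for
diagonal $b$. So all shapes are strongly separated over $\KK$.

\begin{lem}\label{lem:nbr}
Let $b\neq b'$ be addable boxes of a shape $\mu$. Then $\kappa(\rho_b,\rho_{b'})$ is a
product of two factors $\rho_b-\rho_\gamma$ with $\gamma\neq b$ and
$\gamma\in\{b'\}\cup\Rem(\mu)\cup\Add(\mu\cup\{b'\})$. In particular,
$\kappa(\rho_b,\rho_{b'})$ is a unit for any two incomparable boxes of a separated
shape.
\end{lem}

\begin{proof}
Write $b'=(i,j,l)$ and $c=j-i$, and use \eqref{eq:factor}. Either $(i,j+1,l)$ is addable
to $\mu\cup\{b'\}$, or $(i-1,j,l)$ is a removable box of $\mu$. Both have value
$\rho_l(c+1)$. If $b'$ is diagonal, then $\rho_l(c-1)=\rho_{b'}$. Otherwise, either
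$(i+1,j,l)$ is addable to $\mu\cup\{b'\}$, or $(i,j-1,l)$ is a removable box of $\mu$.
Both have value $\rho_l(c-1)$. All these boxes are comparable with $b'$, so none of them
is $b$. For the last assertion, let $\mu$ consist of the boxes strictly below $b$ or
$b'$.
\end{proof}

We use the following result, and only for generic parameters.

\begin{thm}[{\cite[Theorems 4.5 and 4.10]{SW}, see \cite[\S4.1]{LS1}}]\label{thm:SW}
The algebra $H_{n,\KK}$ is semisimple. Its simple modules are
$\mathbb D(\la)=\bigoplus_{\mt\in\Std(\la)}\mathbb L_\mt$, for the shapes $\la$ of size
$n$. Each $\mathbb L_\mt$ is a nonzero $\cA_n$-submodule on which $X_k$ is
diagonalizable and $y_k$ acts as $\rho_{\mt^{-1}(k)}$. If $s_i\mt$ is not standard, then
$T_i\mathbb L_\mt\subseteq\mathbb L_\mt$.
\end{thm}

\section{Idempotents and seminormal bases over a commutative ring}\label{sec:semi}

\textbf{In this section $\la$ is a shape of size $n$ which is separated over $R$.}
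Let $\cR_\la\subset\KK$ be obtained from $\cR$ by inverting the differences in
Definition \ref{def:sep}. The map $\cR\to R$ extends to $\cR_\la$, and
$H_{n,\cR_\la}\subset H_{n,\KK}$ by Lemma \ref{lem:basis}. So an identity with
coefficients in $\cR_\la$ holds over $R$ as soon as it holds over $\KK$.

\subsection{Idempotents}
For $\mt\in\Std(\la)$ write $b_k=\mt^{-1}(k)$, and define
\begin{equation}\label{eq:Ft}
F_\mt=\prod_{k=1}^n\ \prod_{\substack{\gamma\in\Add(\{b_1,\dots,b_{k-1}\})\\
\gamma\neq b_k}}\frac{y_k-\rho_\gamma}{\rho_{b_k}-\rho_\gamma},\qquad
F_\la=\sum_{\mt\in\Std(\la)}F_\mt .
\end{equation}
Thus $F_\mt$ is a polynomial in the $y_k$ with value $1$ at $\rho_\mt$.

\begin{lem}\label{lem:Ft}
The $F_\mt$ are orthogonal idempotents commuting with $\cA_n$, and $F_\la$ is central.
Moreover:
\begin{enumerate}
\item $y_kF_\mt=\rho_{b_k}F_\mt$;
\item if $b_k$ is diagonal with index $0_+$ (resp.\ $0_-$), then $x_kF_\mt=0$ (resp.\
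$x_kF_\mt=-2\epsilon^{-1}F_\mt$);
\item $\Psi_iF_\mt=0$ if $s_i\mt$ is not standard.
\end{enumerate}
If all shapes of size $n$ are separated, then $\sum_\la F_\la=1$.
\end{lem}

\begin{proof}
We may work over $\KK$. The element $F_\mt$ acts as $1$ on $\mathbb L_\mt$. Let
$\ms\neq\mt$ be a standard tableau of any shape of size $n$, and let $k$ be minimal with
$\ms^{-1}(k)\neq b_k$. The factor with $\gamma=\ms^{-1}(k)$ kills $\mathbb L_\ms$. So
$F_\mt$ is the projection onto $\mathbb L_\mt$ in the faithful module
$\bigoplus_\mu\mathbb D(\mu)$. This gives everything except (2) and (3).

In (2), the operator $X_k$ on $\mathbb L_\mt$ is diagonalizable and satisfies
$X_k+X_k^{-1}=\pm2$. So it equals $\pm1$. In (3), $\Psi_i$ preserves $\mathbb L_\mt$. It
also interchanges the eigenvalues of $y_i$ and $y_{i+1}$, which are different. So it
kills $\mathbb L_\mt$.
\end{proof}

\subsection{Seminormal bases}
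For a non-diagonal box $b$, let $A_b=\cA_1/(y-\rho_b)$. It has basis $1,x,C,xC$. By
\eqref{eq:xy}, it is the Clifford algebra of the binary quadratic form
\[
(\alpha C+\beta xC)^2=\alpha^2+\epsilon\rho_b\,\alpha\beta-\rho_b\,\beta^2 .
\]
For a diagonal box with index $0_+$ (resp.\ $0_-$), let $A_b=\cA_1/(x)$ (resp.\
$\cA_1/(x+2\epsilon^{-1})$). Then $A_b=\cC\langle1\rangle$. Put
\[
A_\la=\bigotimes_{b\in\la}A_b ,
\]
and write $x_b,C_b$ for the generators of the factor $A_b$. This is a Clifford algebra,
free of rank $2^{2n-|\mathcal D_\la|}$. If $R$ is a field of characteristic different
from $2$ and $\la$ is strongly separated, then $A_\la$ is central simple.

By Lemma \ref{lem:Ft} there is a homomorphism
\[
\iota:A_\la\to F_{\mt^\la}H_nF_{\mt^\la},\qquad
x_b\mapsto x_{\mt^\la(b)}F_{\mt^\la},\quad C_b\mapsto C_{\mt^\la(b)}F_{\mt^\la}.
\]
For $\mt\in\Std(\la)$, let $\mathsf c_\mt=\prod\bigl(-\kappa(\rho_b,\rho_{b'})\bigr)$,
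the product over the pairs of boxes with $\mt^\la(b)<\mt^\la(b')$ and $\mt(b)>\mt(b')$.
Such boxes are incomparable, so $\mathsf c_\mt$ is a unit by Lemma \ref{lem:nbr}.

\begin{defn}
For $\ms,\mt\in\Std(\la)$ and $a\in A_\la$, put
\begin{equation}\label{eq:fst}
f_{\ms,\mt}(a)=\mathsf c_\mt^{-1}\,\Psi_{w_\ms}\,\iota(a)\,\Psi_{w_\mt^{-1}} .
\end{equation}
\end{defn}

\begin{prop}\label{prop:act}
Let $b=\ms^{-1}(i)$. Then
\begin{equation}\label{eq:actA}
x_if_{\ms,\mt}(a)=f_{\ms,\mt}(x_ba),\qquad C_if_{\ms,\mt}(a)=f_{\ms,\mt}(C_ba).
\end{equation}
If $i<n$, put $b'=\ms^{-1}(i+1)$ and
$\theta_{b,b'}=x_{b'}-\bar x_b+C_bC_{b'}(x_b-x_{b'})$. Then
\begin{equation}\label{eq:actT}
T_if_{\ms,\mt}(a)=\frac{\chi\,f_{s_i\ms,\mt}(a)-f_{\ms,\mt}(\theta_{b,b'}a)}
{\rho_b-\rho_{b'}} .
\end{equation}
Here the first term is omitted if $s_i\ms$ is not standard. Otherwise $\chi=1$ if
$\mt^\la(b)<\mt^\la(b')$, and $\chi=-\kappa(\rho_b,\rho_{b'})$ if
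$\mt^\la(b)>\mt^\la(b')$.
\end{prop}

\begin{proof}
Since $w_\ms^{-1}(i)=\mt^\la(b)$, \eqref{eq:actA} follows from \eqref{eq:Psi}. In
particular, the $y_k$ act on $f_{\ms,\mt}(a)$ from the left through $\rho_\ms$, and
$F_\ms f_{\ms,\mt}(a)=f_{\ms,\mt}(a)$. The definition of $\Psi_i$ now gives
\[
\Psi_if_{\ms,\mt}(a)=(\rho_b-\rho_{b'})T_if_{\ms,\mt}(a)+f_{\ms,\mt}(\theta_{b,b'}a),
\]
and $\rho_b-\rho_{b'}$ is a unit. If $s_i\ms$ is not standard, the left side vanishes by
Lemma \ref{lem:Ft}(3). Suppose that $s_i\ms$ is standard. If $\mt^\la(b)<\mt^\la(b')$,
then $s_iw_\ms>w_\ms$ and $\Psi_i\Psi_{w_\ms}=\Psi_{w_{s_i\ms}}$. Otherwise
$\Psi_i\Psi_{w_\ms}=\Psi_i^2\Psi_{w_{s_i\ms}}$, and we apply \eqref{eq:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The $y_k$ act on $f_{\ms,\mt}(a)$ through $\rho_\ms$ from the left and through
$\rho_\mt$ from the right. If $\mt\neq\ms'$, consider the first entry at which these
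tableaux differ. The corresponding coordinates of $\rho_\mt$ and $\rho_{\ms'}$ differ by
a unit, so $f_{\ms,\mt}(a)f_{\ms',\mt'}(a')=0$. For $\mt=\ms'$, the product formula
follows from
$\Psi_{w_\mt^{-1}}\Psi_{w_\mt}F_{\mt^\la}=\mathsf c_\mt F_{\mt^\la}$, which is a
consequence of \eqref{eq:Psiw}. In the same way,
\[
f_{\mt,\mt}(1)=f_{\mt,\mt}(1)F_\mt
=\mathsf c_\mt^{-1}\Psi_{w_\mt}F_{\mt^\la}\Psi_{w_\mt^{-1}}F_\mt
=\mathsf c_\mt^{-1}\Psi_{w_\mt}\Psi_{w_\mt^{-1}}F_\mt=F_\mt .
\]
So we obtain a unital homomorphism $M_{\Std(\la)}(A_\la)\to B_\la$. Its image is a left
ideal by Proposition \ref{prop:act}, so it is surjective.

Over $\KK$ the source is a simple superalgebra and $F_\la\neq0$, so the map is
injective. It is then injective over $\cR_\la$, because the source is a free module.
Hence it is an isomorphism over $\cR_\la$. Since $B_\la$ is a direct summand of $H_n$,
base change gives the isomorphism over $R$.
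\end{proof}

In particular, $B_\la$ has the $R$-basis $\{f_{\ms,\mt}(a)\}$, where $a$ runs over the
monomial basis of $A_\la$. We call it the \emph{seminormal basis}. The next corollary
is immediate from Theorem \ref{main1}.

\begin{cor}\label{cor:mod}
\begin{enumerate}
\item For an $A_\la$-module $U$, the space
$\bigoplus_{\ms\in\Std(\la)}v_\ms\otimes U$ is an $H_n$-module. The action is given by
\eqref{eq:actA} and \eqref{eq:actT}, with $v_\ms\otimes a$ for $a\in U$ in place of
$f_{\ms,\mt}(a)$. This is an equivalence from $A_\la$-modules to $B_\la$-modules.
\item If $\{e_j\}$ is a complete set of primitive orthogonal idempotents of $A_\la$,
then $\{f_{\mt,\mt}(e_j)\}$ is such a set for $B_\la$.
\item $F_\mt H_nF_\mt=\cA_nF_\mt$.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem:LS}
Let $R$ be an algebraically closed field of characteristic different from $2$, and let
$\la$ be strongly separated. Pair off the diagonal boxes, leaving at most one unpaired.
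Choose a spectral idempotent of $x_b$ for each non-diagonal $b$, and one of
$\frac12(1\pm\sqrt{-1}\,C_bC_{b'})$ for each pair. The products $e_j$ of these choices
form a complete set of primitive idempotents of $A_\la$. Under the hypotheses of
\cite{LS1}, and with the pairing used there, the $f_{\mt,\mt}(e_j)$ are the idempotents
$F_{\rm T}$. The elements $f_{\rm S,T}$ are of the form $f_{\ms,\mt}(a)$ with
$a\in e_jA_\la e_{j'}$ homogeneous.
\end{rem}

\subsection{The Clifford factor}
Suppose that the parameters are standard. Put
\[
\{c\}_l=\frac{Q_l^2q^{4c}-1}{q^4-1}\quad\text{(non-degenerate case)},\qquad
\{c\}_l=Q_l+c\quad\text{(degenerate case)}.
\]
Cut each strict component of $\la$ into its rows, and each ordinary component into the
hooks with corners $(i,i,l)$. Let $h$ be the number of pieces. Let $\cC_\la$ be the
Clifford algebra of the diagonal form with the following entries, where a prime denotes
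the conjugate partition:
\begin{itemize}
\item $\{\la^{(l)}_i\}_l$, for each row $i$ of a strict component $\la^{(l)}$;
\item $\{\la_i^{(l)}-i+1\}_l$ and $-\{i-(\la^{(l)})'_i\}_l$, for each box $(i,i,l)$ of
an ordinary component.
\end{itemize}

\begin{prop}\label{prop:frob}
$B_\la\cong M_{\Std(\la)}(R)\otimes M_{1|1}(R)^{\otimes(n-h)}\otimes\cC_\la$.
\end{prop}

\begin{proof}
Let $b$ be a non-diagonal box of content $c$ and index $l$; we drop $l$ from the
notation. Put $\tau=Qq^{2c-1}/2$ in the non-degenerate case, and $\tau=1/2$ in the
degenerate case. Direct substitution gives
\[
\{c+1\}-q^4\{c\}=1,\qquad \tau^2\dd(\rho_b)=\{c\}\{c+1\},\qquad
\tau\,(\rho(c)-\rho(c-1))=q\{c\}.
\]
The element $\zeta_b=\tau(x_b-\bar x_b)C_b$ anticommutes with $C_b$, and
$\zeta_b^2=-\{c\}\{c+1\}$. Put
\[
\xi_b=\{c+1\}C_b+q^2\zeta_b,\qquad \eta_b=q^2\{c\}C_b+\zeta_b .
\]
This change of basis has determinant $1$, and
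\[
\xi_b^2=\{c+1\},\qquad\eta_b^2=-\{c\},\qquad\xi_b\eta_b+\eta_b\xi_b=0 .
\]
So $A_b=\cC\langle\{c+1\},-\{c\}\rangle$. For a diagonal box put $\xi_b=C_b$, so that
$\xi_b^2=1=\{1\}$.

There are $n-h$ pairs of adjacent boxes $b,b'$ lying in one piece. Let their contents be
$c-1$ and $c$. Then $u=\{c\}$ is a unit, because $\rho_{b'}-\rho_b$ is. So $\xi_b$ and
$\eta_{b'}$ generate a copy of $M_{1|1}(R)$, via
\[
\xi_b\mapsto\begin{pmatrix}0&u\\1&0\end{pmatrix},\qquad
\eta_{b'}\mapsto\begin{pmatrix}0&-u\\1&0\end{pmatrix}.
\]
The unused generators lie at the ends of the pieces, and they generate $\cC_\la$. Now
apply Theorem \ref{main1}.
\end{proof}

\begin{example}
(1) For the Sergeev algebra we have $\rho(c)-\rho(c')=(c-c')(c+c'+1)$. Let $p$ be an odd
prime. A strict partition with $\la_1+\la_2<p$ is strongly separated over
$\mathbb Z_{(p)}$ and over $\mathbb F_p$. Its block is a matrix superalgebra over
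$\cC\langle\la_1,\la_2,\dots\rangle$. This includes $(\frac{p-1}2,\dots,2,1)$, of size
$(p^2-1)/8$, whereas the algebra over $\mathbb F_p$ is semisimple only for $n<p$.

(2) For the Hecke-Clifford algebra at $q^2=-1$ we have $\epsilon^2=-4$ and
$\dd(u)=4u(1-u)$. The values $\rho(0),\rho(1),\dots$ are $0,2,-2,4,-4,\dots$. So in
characteristic $0$ all shapes are strongly separated, for every $n$.

(3) The Clifford factor cannot be removed. Take type $\mathsf0$ over
$K=\mathbb C(q,Q_1,\dots,Q_m)$, with $n=m$ even and $\la=((1),\dots,(1))$. Then
$A_\la=\cC\langle1,\dots,1\rangle\otimes\cC\langle u_1,\dots,u_m\rangle$, where
$u_l=-\dd(a_l)$. The first factor is a matrix superalgebra. Each $u_l$ has a simple zero
at $Q_l=1$, so $K$ embeds in the fraction field of $\mathbb C(q)[[u_1,\dots,u_m]]$. Over
this power series ring, the second factor is a ring of power series in $m$
anticommuting variables, which is a domain. So over $K$ it is a division algebra, and
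the simple $B_\la$-module has an endomorphism algebra of dimension $2^m$.
\end{example}

\section{The blocks with a basis of eigenvectors}\label{sec:conv}

\textbf{From now on $R=K$ is a field of characteristic different from $2$, and the
parameters are arbitrary.}

\subsection{Weights}
A \emph{weight} of a finite dimensional $\cA_k$-module is a joint eigenvalue of
$y_1,\dots,y_k$. In $H_k$ we have $\prod_\mt(y_j-\rho_{\mt^{-1}(j)})=0$, where $\mt$ runs
over all standard tableaux of size $k$, since this holds over $\KK$. So all weights of
$H_k$ lie in $K^k$. For $\bu\in K^k$, let $e(\bu)\in K[y_1,\dots,y_k]\subseteq H_k$ be
the idempotent that projects onto the generalized weight space of weight $\bu$. By
\eqref{eq:Psi}, $\Psi_ie(\bu)=e(s_i\bu)\Psi_i$.

If $\mt$ has separated shape, then $e(\rho_\mt)=F_\mt$. Indeed,
$F_\mt=F_\mt e(\rho_\mt)$ by Lemma \ref{lem:Ft}(1). This idempotent is unipotent on the
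generalized weight space, since the polynomial $F_\mt$ has value $1$ at $\rho_\mt$.

Let $J_\bu$ be the ideal of $\cA_k$ generated by the elements
\begin{equation}\label{eq:z}
z_j=\begin{cases}y_j-u_j,&\dd(u_j)\neq0,\\ x_j-\epsilon u_j/2,&\dd(u_j)=0,\end{cases}
\qquad 1\leq j\leq k.
\end{equation}
In the second case $z_j^2=X_j(y_j-u_j)$ and $\bar z_j=\pm X_j^{-1}z_j$. So
$z_j\cA_k=\cA_kz_j$ in both cases, and $J_\bu e(\bu)$ is a nilpotent ideal of
$\cA_ke(\bu)$. Using the generators $C_j$ and $(x_j-\bar x_j)C_j$, we see that
\begin{equation}\label{eq:AJ}
\cA_k/J_\bu\cong\cC(\bu).
\end{equation}
This is central simple of dimension $2^{2k-s(\bu)}$, where
$s(\bu)=\#\{j\mid\dd(u_j)=0\}$.

We shall lift to a complete discrete valuation ring $\cO\supseteq\cR$ whose residue field
$K'$ contains $K$, compatibly with the map $\cR\to K$. Such a ring exists. If $\cR\to K$
is injective, take $K[[\pi]]$. Otherwise, the localization of $\cR$ at the kernel is
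dominated by a discrete valuation ring \cite[7.1.7]{EGA}. Enlarge the residue field of
this ring by \cite[Theorem 29.1]{Mat}, and complete. Over the fraction field $\mathbb F$
of $\cO$ all shapes are strongly separated. So $H_{k,\mathbb F}=\bigoplus_\nu B_\nu$, and
each summand is a simple superalgebra.

\begin{lem}\label{lem:dim}
Let $\hat e(\bu)\in H_{k,\mathbb F}$ be the sum of the $F_\mt$ over all standard tableaux
$\mt$ of size $k$ with $\rho_\mt=\bu$ in $K^k$. Then $\hat e(\bu)$ lies in $H_{k,\cO}$
and lifts $e(\bu)$. Moreover,
\[
\dim e(\bu)H_ke(\bu)=\sum_{|\nu|=k}2^{2k-|\mathcal D_\nu|}\,
\bigl(\#\{\mt\in\Std(\nu)\mid\rho_\mt=\bu\}\bigr)^2 .
\]
\end{lem}

\begin{proof}
The subalgebra $\cO[y_1,\dots,y_k]\subseteq\bigoplus_\mt\cO F_\mt$ is finite over $\cO$,
so it is a product of local rings. Its maximal ideals correspond to the distinct
reductions $\bu$ of the sequences $\rho_\mt$. The identity of the local factor at $\bu$
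is $\hat e(\bu)$. Each $y_j-u_j$ is nilpotent on the reduction of this factor, so
$\hat e(\bu)$ reduces to $e(\bu)$. The module $\hat e(\bu)H_{k,\cO}\hat e(\bu)$ is a
direct summand of a free module, and Theorem \ref{main1} over $\mathbb F$ gives its rank.
\end{proof}

\subsection{Adding one box}

\begin{lem}\label{lem:corner}
Let $\mt\in\Std(\nu)$ with $|\nu|=k$, and put $b=\mt^{-1}(k)$ and $\bu=\rho_\mt$. Suppose
that $\mu=\nu\setminus\{b\}$ is strongly separated. Then:
\begin{enumerate}
\item $\rho_b\neq\rho_\gamma$ for all $\gamma\in\Rem(\mu)$;
\item $e(\bu)H_ke(\bu)=\cA_ke(\bu)$;
\item if $J_\bu e(\bu)=0$, then $\rho_b\neq\rho_\gamma$ for all
$\gamma\in\Add(\mu)\setminus\{b\}$, and either $b$ is diagonal or $\dd(\rho_b)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\gamma$ and $b$ are incomparable, this holds because $\mu$ is separated.
Otherwise $b$ covers $\gamma$. If $\gamma$ is diagonal, then $\rho_b-\rho_\gamma=\pm2$.
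If not, then by \eqref{eq:factor} the difference $\rho_\gamma-\rho_b$ is a factor of
$\kappa(\rho_\gamma,\rho_\gamma)=-\dd(\rho_\gamma)\neq0$.

(2) This is clear for $k=1$, so let $k\geq2$. Let $e'\in K[y_k]$ be the idempotent
belonging to the eigenvalue $\rho_b$, and put $E=F_\mu e'$. It commutes with $H_{k-1}$
and with $\cA_k$. By (1), both $(y_{k-1}-\rho_b)E$ and $(y_{k-1}-y_k)E$ are invertible in
$K[y_1,\dots,y_k]E$. For large $N$,
\[
E\Psi_{k-1}E\,(y_{k-1}-\rho_b)^N=(y_k-\rho_b)^NE\Psi_{k-1}E=0 .
\]
Hence $E\Psi_{k-1}E=0$, that is,
\[
ET_{k-1}E=-\theta_{k-1}(y_{k-1}-y_k)^{-1}E\in\cA_kE .
\]
The space $H_{k-1}\cA_k$ is a subalgebra, since $x_k$ and $C_k$ supercommute with
$H_{k-1}$. So Lemma \ref{lem:basis}(3) gives $EH_kE=H_{k-1}\cA_kE$. Let $\ms$ be the
restriction of $\mt$ to $\mu$, so that $e(\bu)=F_\ms E$. Multiply by $F_\ms$ on both
sides, and apply Corollary \ref{cor:mod}(3) to $\mu$.

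(3) Diagonal boxes have $\dd(\rho_\gamma)=0$, so $s(\bu)\geq|\mathcal D_\nu|$. By (2) and
\eqref{eq:AJ},
\[
\dim e(\bu)H_ke(\bu)\leq2^{2k-s(\bu)}\leq2^{2k-|\mathcal D_\nu|}.
\]
In Lemma \ref{lem:dim}, the tableau $\mt$ alone contributes $2^{2k-|\mathcal D_\nu|}$.
Hence $\mt$ is the only standard tableau with $\rho_\mt=\bu$, and
$s(\bu)=|\mathcal D_\nu|$. These two facts give the two assertions.
\end{proof}

\begin{lem}\label{lem:prop}
Let $\nu$ be a shape of size $k\geq1$ whose proper subshapes are all strongly separated.
Suppose that $J_{\rho_\mt}e(\rho_\mt)=0$ in $H_k$ for some $\mt\in\Std(\nu)$. Then $\nu$
is strongly separated.
\end{lem}

\begin{proof}
Put $\bu=\rho_\mt$, and suppose that $s_i\mt$ is standard. Let $b'=\mt^{-1}(i)$,
$b=\mt^{-1}(i+1)$ and $\mu=\mt^{-1}\{1,\dots,i-1\}$. We claim that
$\kappa(\rho_b,\rho_{b'})\neq0$.

If $i+1<k$, then $\mu\cup\{b,b'\}$ is separated and Lemma \ref{lem:nbr} applies. Suppose
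that $i+1=k$. Since $\mu\cup\{b\}$ is separated, $\rho_b\neq\rho_\gamma$ for
$\gamma\in\{b'\}\cup\Rem(\mu)$. By Lemma \ref{lem:corner}(3), the same holds for
$\gamma\in\Add(\mu\cup\{b'\})\setminus\{b\}$. So Lemma \ref{lem:nbr} gives the claim
again.

By the claim, $\Psi_i^2e(s_i\bu)$ is invertible in $K[y_1,\dots,y_k]e(s_i\bu)$. Also
\[
J_{s_i\bu}\,e(s_i\bu)\,\Psi_i^2=\Psi_i\,J_\bu e(\bu)\,\Psi_i=0 .
\]
Hence the hypothesis holds for $s_i\mt$, and therefore for every tableau in $\Std(\nu)$.

Each removable box $b$ of $\nu$ holds the entry $k$ in some standard tableau. So Lemma
\ref{lem:corner}(1) and (3) give the conditions of Definition \ref{def:sep} for the box
$b$ and the shape $\nu\setminus\{b\}$. All remaining conditions concern proper subshapes
of $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
(1) Let $\la$ be strongly separated. Then $B_\la$ is a simple superalgebra, so it is a
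block. On $F_\mt H_n$, each $x_k$ either is a scalar or satisfies a quadratic equation
with discriminant $\dd(\rho_{\mt^{-1}(k)})\neq0$. So the commuting operators $x_k$ are
simultaneously diagonalizable over $\overline K$.

Conversely, let $B$ be a block on which every $x_k$ has a separable minimal polynomial.
It is enough to show that one block of $B\otimes_KK'$ is $B_\la$ for a strongly
separated $\la$, because $F_\la$ is defined over $K$. So we may assume $K'=K$.

Lift the identity of $B$ to an even idempotent $\hat e\in H_{n,\cO}$. By Nakayama's
lemma, $\hat eH_{n,\cO}(1-\hat e)$ and $(1-\hat e)H_{n,\cO}\hat e$ vanish. So $\hat e$ is
central, and over $\mathbb F$ it is a sum of idempotents $F_\la$. Fix one such $\la$. We
show, by induction on $k$, that every subshape $\nu\subseteq\la$ of size $k$ is strongly
separated over $K$.

The $H_{k,\cO}$-module $N=F_\nu H_{n,\cO}\hat e\subset H_{n,\mathbb F}$ is a quotient of
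$H_{n,\cO}\hat e$. It is nonzero, since $F_\nu F_\la\neq0$. Let $L$ be a simple quotient
of its reduction. Then $L$ is a quotient of the $H_k$-module $B$. By Lemma
\ref{lem:dim}, $L$ has a weight $\bu=\rho_\mt$ with $\mt\in\Std(\nu)$.

By Lemma \ref{lem:corner}(2) and \eqref{eq:AJ}, the algebra $e(\bu)H_ke(\bu)$ has only
one simple module up to parity shift. Therefore $H_ke(\bu)$ is a direct sum of copies of
the projective cover of $L$ and of its parity shift. By Lemma \ref{lem:basis}(2), $B$ is
a projective $H_k$-module. So the projective cover of $L$ is a direct summand of $B$.

It follows that $x_1,\dots,x_k$ have separable minimal polynomials on $H_ke(\bu)$. Each
element $z_j$ of \eqref{eq:z} is a polynomial in $x_j$. So it acts on $e(\bu)H_ke(\bu)$
both semisimply and nilpotently, that is, as zero. Thus $J_\bu e(\bu)=0$, and $\nu$ is
strongly separated by Lemma \ref{lem:prop}.

In particular, $\la$ is strongly separated over $K$, and hence over the local ring $\cO$.
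So $F_\la\in H_{n,\cO}$. Reducing the equation $\hat eF_\la=F_\la$ gives
$B_\la\subseteq B$, whence $B=B_\la$.

(2) If all shapes of size $n$ are strongly separated, then $H_n=\bigoplus_\la B_\la$ is
semisimple. Conversely, let $H_n$ be semisimple. By Lemma \ref{lem:basis}(3), any
$H_{n-1}$-module $N$ is a direct summand of $H_n\otimes_{H_{n-1}}N$. This module is
projective over $H_n$, and hence over $H_{n-1}$. So $H_{n-1}$ is semisimple, and so is
$H_k$ for every $k\leq n$.

Now use induction on the size $k$ of a shape $\nu$. Let $\mt\in\Std(\nu)$ and
$\bu=\rho_\mt$. By Lemma \ref{lem:corner}(2), $J_\bu e(\bu)$ is a nilpotent ideal of the
semisimple algebra $e(\bu)H_ke(\bu)$. So it is zero, and Lemma \ref{lem:prop} applies.
\qed

\section{Arbitrary blocks}\label{sec:all}

\subsection{Simple modules}
In this subsection we work with the affine algebra over $K$. The first lemma is the
main step in the irreducibility of Kato modules; compare \cite[Theorem 4.16]{BK}. We
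prove it because we need it for all fields and all eigenvalues.

\begin{lem}\label{lem:kato}
Let $\bu=(u,\dots,u)\in K^a$, and let $N$ be an $\cA_a$-module with $J_\bu N=0$. Then
the common kernel of $z_1,\dots,z_a$ on
$M=\cH_a\otimes_{\cA_a}N=\bigoplus_{w\in\Sym_a}T_wN$ is $N$.
\end{lem}

\begin{proof}
By \eqref{eq:Ty} and \eqref{eq:Tx2}, we have $z_kT_k=T_kz_{k+1}-\vartheta_k$, where
\[
\vartheta_k=\begin{cases}\theta_k,&\dd(u)\neq0,\\
(1-C_kC_{k+1})X_{k+1},&\dd(u)=0.\end{cases}
\]
The element $\vartheta_k$ acts invertibly on $N$. In the first case its square acts as
$\dd(u)$, by \eqref{eq:theta}. In the second case, use
$(1-C_kC_{k+1})(1+C_kC_{k+1})=2$.

Let $W=\langle s_2,\dots,s_{a-1}\rangle$. Then $M=\bigoplus_{j=1}^aM_j$, where
$M_j=\bigoplus_{w\in W}T_wT_1\cdots T_{j-1}N$. For $w\in W$ and $v\in N$,
\[
z_1T_wT_1\cdots T_{j-1}v
=-\sum_{k=1}^{j-1}T_wT_1\cdots T_{k-1}\,\vartheta_k\,T_{k+1}\cdots T_{j-1}v .
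\]
The $k$th term lies in $M_k$. To see this, move $\vartheta_k$ to the right, and note
that $T_{k+1},\dots,T_{j-1}$ commute with $T_1,\dots,T_{k-1}$. So $z_1$ maps $M_j$ into
$\bigoplus_{k<j}M_k$. For $j\geq2$, the component $M_j\to M_{j-1}$ is injective, as it
is induced by $-\vartheta_{j-1}$. Hence $\ker z_1=M_1$. Now $M_1$ is the analogous
induced module for the indices $2,\dots,a$, and we conclude by induction on $a$.
\end{proof}

The auxiliary algebra $D$ in the next statement is needed for the induction.

\begin{prop}\label{prop:end}
Let $D$ be a central simple superalgebra over $K$. Let $L$ be a finite dimensional
simple $\cH_n\otimes D$-module with a weight $\bu\in K^n$, and let $U$ be a simple
$\cC(\bu)\otimes D$-module. Then
\[
\End_{\cH_n\otimes D}(L)\cong\End_{\cC(\bu)\otimes D}(U)
\]
as superalgebras.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Symmetric polynomials in the $y_k$
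are central, so all weights of $L$ are permutations of $\bu$. Permuting $\bu$ does not
change the isomorphism type of $\cC(\bu)$.

Put $u=u_n$. Let $a\geq1$ be maximal such that some weight of $L$ ends with $a$ entries
$u$. For $k>n-a$, define $z_k$ by \eqref{eq:z} with the value $u$. These elements
commute, and they are nilpotent on the corresponding generalized weight space. So their
common kernel in $L$ is nonzero. It is stable under $\cH_{n-a}\otimes\cA_a\otimes D$. Let
$N$ be a simple submodule of it. By \eqref{eq:AJ}, $N$ is a simple module over
$\cH_{n-a}\otimes D'$, where $D'=\cC(u)^{\otimes a}\otimes D$. By the induction
hypothesis, it remains to show that $\End(L)\cong\End(N)$.

Let $M=\cH_n\otimes_{\cH_{n-a}\otimes\cA_a}N$. This $\cH_n\otimes D$-module maps onto
$L$. We have $M=\bigoplus_wT_wN$, where $w$ runs over the permutations that are
increasing on $\{1,\dots,n-a\}$. Filter $M$ by the length of $w$. The $y_k$ preserve this
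filtration, and the weights contributed by $T_wN$ are the $w$-translates of the weights
of $N$.

If $a<n$, then no weight of $N$ has $u$ in position $n-a$, by the maximality of $a$. So
a weight contributed by $T_wN$ ends with $a$ entries $u$ exactly when $w$ fixes
$1,\dots,n-a$. Let $M'$ be the sum of the $T_wN$ for these $w$. It is stable under the
$y_k$. Therefore $M'$ is the sum of all generalized weight spaces of $M$ whose weights
end with $a$ entries $u$. By Lemma \ref{lem:kato}, the common kernel of the $z_k$
$(k>n-a)$ on $M'$ is $N$.

Suppose that a submodule of $M$ meets $M'$ nontrivially. The $z_k$ are commuting
nilpotent operators on the intersection, so the submodule meets $N$. It then contains
$N$, and so it equals $M$. Thus no proper submodule has a weight ending with $a$ entries
$u$. The sum of all proper submodules is therefore proper. It is the kernel of $M\to L$,
and $M'$ maps isomorphically onto the corresponding sum of weight spaces of $L$.
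Consequently
\[
N=\{v\in L\mid z_kv=0\text{ for all }k>n-a\}.
\]
So restriction defines a homomorphism $\End(L)\to\End(N)$. It is injective, because $N$
generates $L$. A nonzero homogeneous endomorphism of $N$ is invertible, and it induces an
automorphism of $M$. This automorphism preserves the unique maximal submodule, so it
descends to $L$. Hence restriction is also surjective.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
Let $1_B$ be the identity of $B$. The weights $\bu'$ of $B$ are permutations of $\bu$,
since symmetric polynomials in the $y_k$ are central. Fix such a weight, and put
$e=e(\bu')1_B$.

If $\dd(u'_k)\neq0$, then $\dd(y_k)e/\dd(u'_k)$ is a unipotent element of $K[y_k]e$. Its
inverse has a square root $g_k\in K[y_k]e$, given by the binomial series, whose
coefficients lie in $\mathbb Z[\frac12]$. Consider the odd elements
\[
C_ke\quad(1\leq k\leq n),\qquad g_k(x_k-\bar x_k)C_k\quad(\dd(u_k')\neq0).
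\]
They anticommute, and their squares are $e$ and $-\dd(u'_k)e$ respectively. So they give
a unital homomorphism $\cC(\bu)\cong\cC(\bu')\to eBe$. Summing over $\bu'$, we obtain a
unital embedding $\cC(\bu)\to B$. Since $\cC(\bu)$ is central simple,
$B=\cC(\bu)\otimes B^\circ$, where $B^\circ$ is the supercentralizer.

The assertion on endomorphisms is Proposition \ref{prop:end} with $D=K$. Now let $S$ be a
simple quotient of $B^\circ$. Then $\cC(\bu)\otimes S$ is a simple quotient of $B$. Its
simple module has the same endomorphism superalgebra as a simple $\cC(\bu)$-module. By
the graded Wedderburn theorem, $\cC(\bu)\otimes S$ is central simple and has the same
Brauer-Wall class as $\cC(\bu)$. So $S$ is central simple with trivial class, that is,
$S\cong M_{a|b}(K)$. Finally, if $B$ is simple, then so is $B^\circ$. \qed

\subsection{Some subalgebras}\label{sec:sub}
Let $\mathbb P\subseteq H_n$ be generated by the $X_k^{\pm1}$, let $C(\mathbb P)$ be its
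centralizer, and let $\mathbb A$ be the image of $\cA_n$. Their dimensions are computed
in \cite[\S4.5]{LS1} under the separate condition. It is conjectured there that these
dimensions, and those of two further subalgebras, do not depend on the field or on the
parameters. In type $\mathsf0$ with $m=1$ and $n=2$, the predicted dimensions of
$\mathbb P$, $C(\mathbb P)$ and $\mathbb A$ are $8$, $8$ and $32$.

\begin{prop}
Take standard non-degenerate parameters of type $\mathsf0$, with $m=1$, $n=2$ and
$Q_1=1$. Then $\dim\mathbb P=7$, $\dim C(\mathbb P)\geq9$ and $\dim\mathbb A=24$.
\end{prop}

\begin{proof}
Here $\rho(-1)=\rho(0)=0$ and $\rho(1)=2$, and $y_1=0$ in $H_2$. The shape $(2)$ is
separated, with $F_{(2)}=y_2/2\in\mathbb P$. By Theorem \ref{main1},
$B_{(2)}\cong A_{(2)}$. This summand contributes $4$ to $\dim\mathbb P$, at least $4$ to
$\dim C(\mathbb P)$, and $16$ to $\dim\mathbb A$.

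The complementary summand $B'$ has dimension $32-16=16$. In $B'$ we have $y_1=y_2=0$, so
$x_k^2=0$ and $\bar x_k=-x_k$. By \eqref{eq:Ty} also $\theta_1=0$, that is,
\[
(1-C_1C_2)x_2=-(1+C_1C_2)x_1 .
\]
Hence $x_2=-C_1C_2x_1$ and $x_1x_2=0$. So the image of $\cA_2$ in $B'$ is spanned by the
eight elements $C^\beta$ and $C^\beta x_1$. They are independent, because $B'$ is
generated over this image by $1$ and $T_1$. The image of $\mathbb P$ has basis
$1,x_1,x_2$. It is centralized by $1$ and by the four elements $C^\beta x_1$.
\end{proof}

\end{document}
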